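\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{definition}{\bf Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Geometric Lorenz attractors under round-off]{Statistical stability of geometric Lorenz attractors under round-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We follow a geometric Lorenz flow in steps of fixed duration and round the results to a grid of mesh $1/N$. No noise is added, and only passages very close to the singularity are left unrounded. For almost every step and almost every $C^{1+\alpha}$ system of coordinates, we prove that \emph{every} computed orbit is asymptotically distributed according to the SRB measure on \emph{every} time interval much longer than $\log N$. In particular, so are all the cycles of the computation. This holds as $N\to\infty$ along a set of density one which contains the powers of two.
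\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A chaotic flow loses the memory of its initial state, so that its long-term behavior can only be predicted in a statistical sense. Ergodic Theory expresses such predictions through the measures of Sinai, Ruelle and Bowen.

\begin{definition}[SRB measures]
An invariant probability $\mu$ of a flow $X^t$ is an \emph{SRB measure} if, for all $z$ in a set of positive volume, the time averages of every continuous function $\Psi$ along the orbit of $z$ converge to $\int\Psi\,d\mu$.
\end{definition}

These predictions are useful only if they survive small errors. Alves and Viana \cite{AV} called a system \emph{statistically stable} when its SRB measure depends continuously on the dynamics. Alves and Soufi \cite{AS} established this property for geometric Lorenz attractors, and their theorem was extended in \cite{BR,Ar}. One motivation given in \cite{AS} is that computer pictures of an attractor appear to depend neither on the initial point nor on truncation errors.

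Continuity in the vector field does not explain this observation. Neither does stability under independent random errors \cite{Ki}. A computer iterates a map of a finite set: its errors are functions of the position, and each of its orbits ends in a cycle. The observation corresponds to the following property.

\begin{definition}[Stability under round-off]\label{de.stable}
Suppose that for each precision $N$ in an infinite set $\mathcal N$ we are given a class of computed orbits $(z_t)_{t\ge0}$ of a flow with SRB measure $\mu$. The flow is \emph{statistically stable under round-off along $\mathcal N$} if for every continuous $\Psi$ and $\epsilon>0$ there is $A$ such that
$$
\Big|\frac1k\sum_{j=0}^{k-1}\Psi(z_{t+j})-\int\Psi\,d\mu\Big|\le\epsilon
$$
for all large $N\in\mathcal N$, all computed orbits, all $t\ge0$ and all $k\ge A\log N$.
\end{definition}

The order $\log N$ cannot be lowered, because a grid point next to a periodic orbit follows it for a time of that order. The purpose of this paper is to prove this property for geometric Lorenz flows.

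\subsection{Lorenz equations and round-off}
The equations
$$
\dot x=10(y-x),\qquad \dot y=28x-y-xz,\qquad \dot z=xy-\tfrac83z
$$
were studied numerically by Lorenz \cite{Lo}, and Tucker \cite{Tu} proved that they have a robust chaotic attractor. It contains the origin, where the eigenvalues are $\lambda_1\approx11.83$, $\lambda_2\approx-22.83$ and $\lambda_3=-8/3$.

The problem of explaining why such computations give the right statistics was put forward by Lanford \cite{La}, for expanding circle maps and times $\log N\ll k\ll\sqrt N$. G\'ora and Boyarsky \cite{GB} had obtained convergence along orbits that fill a fixed proportion of the grid, a hypothesis which fails for generic expanding maps. Vladimirov and Flockermann proved that any fixed number of successive rounding errors is generically equidistributed; see the account in \cite{GM1}. Guih\'eneuf and Monge \cite{GM1,GM2} found the exact asymptotics of the error at fixed times, and asked whether the cycles of the discretization carry the SRB measure in the limit. In the opposite direction, Guih\'eneuf \cite{Gu} showed that for generic conservative $C^1$ diffeomorphisms the cycles accumulate on all invariant measures. See \cite{AC} for a recent study of simulations at reduced precision. We know of no published theorem on the statistics of a chaotic flow under deterministic rounding at times beyond $\log N$.

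\subsection{Geometric model}
We use the following properties of the model of Guckenheimer and Williams \cite{GW}. Let $I=[-\frac12,\frac12]$.

\begin{definition}\label{de.lorenz}
A $C^2$ vector field $X$ on $\R^3$ with a bounded trapping region $U$ is a \emph{geometric Lorenz vector field} if it has a cross-section containing in its interior a rectangle $\Sigma$, with $C^2$ coordinates $(x,y)\in I\times I$, such that:
\begin{enumerate}
\item the orbits of $\Gamma=\{x=0\}$ converge to a singularity, and the other points of $\Sigma$ first return to the cross-section in a compact subset of the interior of a smaller rectangle $\Sigma'\subset\operatorname{int}\Sigma$;
\item the return map has the form $P(x,y)=(f(x),g(x,y))$, with $f'\ge\lambda>1$, $|\partial_yg|\le1/\lambda$ and $|\partial_xg|\le Cf'$;
\item $w:=1/f'$ equals $|x|^\beta a(x)$, where $0<\beta<1$ and $a$ extends to a positive H\"older function on each closed half of $I$;
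\item the return time satisfies $C^{-1}\le\tau\le C|\log|x||$, $|\partial_x\tau|\le C/|x|$ and $|\partial_y\tau|\le C$;
\item $f$ has a unique absolutely continuous invariant probability $\bar\mu$, and $\bar\mu$ is mixing.
\end{enumerate}
\end{definition}

In the model, $\beta=1-|\lambda_3|/\lambda_1$, and (5) holds for instance if $\lambda>\sqrt2$. The measure $\bar\mu$ lifts to an ergodic $P$-invariant probability $\tilde\mu$. The normalized suspension of $\tilde\mu$ under $\tau$ is the SRB measure $\mu$ of the flow; see \cite{APPV} and \cite[Section 2]{AS}.

\subsection{Statement of results}
We first describe the grid. Fix $0<\alpha<1$ and a smooth function $\chi_0$ which equals $1$ on $[-1,1]^3$ and is supported in $[-2,2]^3$. Let $\phi=\mathrm{id}+G$, where
\begin{equation}\label{eq.chart}
G(z)=\sum_{l\ge1}l^{-2}2^{-(1+\alpha)l}\sum_{\kappa}\chi_0(2^lz-\kappa)\big(a_{l,\kappa}+B_{l,\kappa}(2^lz-\kappa)\big).
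\end{equation}
Here $\kappa$ ranges over the points of $\Z^3$ with $\dist(2^{-l}\kappa,U)\le1$. The vectors $a_{l,\kappa}$ and the $3\times3$ matrices $B_{l,\kappa}$ have independent standard Gaussian entries. The $l$th term has $C^{1+\alpha}$ norm $O(l^{-3/2})$ almost surely, so the series converges in $C^{1+\alpha}$. We condition on the event $\|DG\|_\infty\le1/4$, which has positive probability, and call the diffeomorphism $\phi$ a \emph{chart}. It is chosen once and serves for all $N$. The \emph{grid} is $\phi^{-1}(N^{-1}\Z^3)$. To \emph{round} a point is to round its three $\phi$-coordinates to the nearest multiples of $1/N$.

Rounding may create fixed points next to the singularity, so a statement about all orbits has to treat that region separately. Fix $0<\tau_0<\frac12\inf\tau$, put $\tau=\infty$ on $\Gamma$, and define
$$
Z_N=\big\{X^t(p):\ p\in\Sigma,\ |x(p)|\le1/\log N,\ 0\le t\le\tau(p)-\tau_0\big\}.
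$$
The volume of $Z_N$ tends to zero. In this set the flow is followed exactly, much as the passage near the origin is treated analytically in \cite{Tu}.

\begin{definition}\label{de.computed}
Fix a step $0<h<\tau_0/2$. A \emph{computed orbit} starts at a grid point $z_0$ which reaches $\Sigma'$ in time at most $\tau_0$, and continues as follows.
\begin{enumerate}
\item If $X^h(z_t)\in Z_N$, then $z_{t+1}=X^h(z_t)$.
\item Otherwise $z_{t+1}$ is obtained by rounding $X^h(z_t)$, or more generally by rounding any point within $1/(N\log N)$ of it.
\end{enumerate}
\end{definition}

The tolerance in (2) allows for the error of an integration routine. If the routine is deterministic, every computed orbit is eventually periodic.

\begin{maintheorem}\label{main}
Let $X$ be a geometric Lorenz vector field and let $0<\alpha<\beta/3$. For almost every step $h$ and almost every chart $\phi$ there is a set $\mathcal N\subset\mathbb N$ of density one, containing all powers of $2$, along which $X$ is statistically stable under round-off.
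\end{maintheorem}

Letting $k\to\infty$ in Definition~\ref{de.stable}, we see that the uniform measures on the cycles converge to $\mu$, uniformly over \emph{all} cycles. No initial point is discarded and there is no time horizon. This is a feature of flows: the discretization of a map has a fixed point whenever a fixed point of the map lies close enough to the grid.

The theorem has limits. The charts are only of class $C^{1+\alpha}$; for the eigenvalues of Lorenz one may take $\alpha=1/4$. We do not know how to treat smoother charts, or the standard coordinates. We also do not verify Definition~\ref{de.lorenz} for the Lorenz equations themselves.

In the proof we show that the rounding errors along an orbit are essentially independent until the orbit makes a very close return. Such returns do occur. Since the flow direction is neutral, an orbit may then repeat a loop many times with a slow drift, and nothing is known about its errors while it does so. We never estimate those errors. Instead we show that, on average over $h$, the whole grid contains so few of these loops that all of them have the correct statistics. We also show that two consecutive loops either overlap for most of their length or are far apart in time.

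Perturbing independently along an orbit and controlling its close returns is an idea of Kaloshin and Hunt \cite{KH}. Lemma~\ref{le.rice} combines a Kac--Rice argument \cite{AW} with a bound for Gaussian sums over lattices of the kind found in \cite{Ba}.

\section{Preliminaries}

Put $\delta=1/N$, $n=\log N$ and $\varepsilon_N=(\log n)^{-1/2}$. We fix $\beta'\in(3\alpha,\beta)$ and restrict $h$ to a compact interval $H\subset(0,\tau_0/2)$. Two constants $A\ge1$ and $0<\eta<1/2$ will be chosen in Proposition~\ref{pr.all}, and $T=\lceil An\rceil$. The constants $C,C_0,C_1$ do not depend on $N$, $A$ or $\eta$. Throughout, $N$ is large and $o(1)$ refers to $N\to\infty$.

\subsection{Crossings}
Join consecutive points of a computed orbit by pieces of trajectories. The passages through $\Sigma$ cut the result into \emph{laps}, the $i$th lap ending at the $i$th crossing. A lap that starts at $|x|\ge1/(2n)$ lasts at most $C\log n$. In the other laps, rounding takes place only during the last $\tau_0$ units of time. Hence each rounding occurs at most $C\log n$ time units before the next crossing.

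Let $\pi(z)\in\Sigma$ be the next crossing point of $z$, and let $\theta(z)$ be the time needed to reach it. By Gronwall's inequality, $(\pi,\theta)$ is a $C^2$ diffeomorphism on a neighborhood of size $n^{-C}$ of the point being rounded. Its first two derivatives, and the derivative of its inverse, are bounded by $n^C$. Next to $\Sigma$ we let $\theta$ become slightly negative, so that a rounding across $\Sigma$ neither adds nor removes a crossing.

The last point of each lap is a grid point. We use it to define the position $p_i=(x_i,y_i)$ and the time $t_i$ of the $i$th crossing. Then
\begin{equation}\label{eq.chain}
|p_i-P(p_{i-1})|+|t_i-t_{i-1}-\tau(p_{i-1})|\le\delta n^{C_0},
\end{equation}
and all $x_i$ lie in a compact interval $I'\subset\operatorname{int}I$ which contains the image of $f$. Almost surely no $x_i$ vanishes, by Lemma~\ref{le.rice} below applied to single points.

A \emph{chain} is any sequence $(p_i,t_i)$ with $x_i\in I'\setminus\{0\}$ that satisfies \eqref{eq.chain}. The \emph{word} of a chain indexed by $0,\dots,q$ is the sequence of signs of $x_0,\dots,x_{q-1}$. We write
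$$
W(i,j)=\prod_{i\le l<j}w(x_l),\qquad D(i,j)=|p_i-p_j|+\dist(t_i-t_j,h\Z).
$$
By Definition~\ref{de.lorenz}, two chains with the same word satisfy
\begin{equation}\label{eq.same}
\begin{aligned}
|x_{i-1}-x'_{i-1}|&\le\lambda^{-1}|x_i-x_i'|+C\delta n^{C_0},\\
|y_i-y_i'|&\le\lambda^{-1}|y_{i-1}-y'_{i-1}|+C|x_i-x_i'|+C\delta n^{C_0},\\
|\tau(p_i)-\tau(p_i')|&\le C|\log(x_i/x_i')|+C|y_i-y_i'|.
\end{aligned}
\end{equation}

\subsection{Sums over words}
A \emph{test function} is a function $\varphi-\int\varphi\,d\bar\mu$, where $\varphi$ is either Lipschitz on $I$ or equal to $\log|x|$. In the sums below, each supremum is over the chains with the given word $\omega$, and an empty supremum is zero.

\begin{lemma}\label{le.sum}
Let $\varphi$ be a test function. For $|\sigma|$ small enough and $q\le2T$,
$$
\sum_\omega\sup\, W(0,q)^{1-\varepsilon_N}\exp\Big(\sigma\sum_{i<q}\varphi(x_i)\Big)\le N^{o(1)}e^{C\sigma^2q}.
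$$
\end{lemma}

\begin{proof}
Extend the inverse branches $\psi_\pm$ of $f$ to $I$ by constants. Take a Lipschitz function $0\le\chi\le1$ which equals $1$ on $I'$ and vanishes near $\partial I$, and set
$$
\cL_\sigma u=\sum_\pm(\chi we^{\sigma\varphi}u)\circ\psi_\pm .
$$
The weights vanish at the ends of the images of the branches. So, for small $\gamma>0$, the operators $\cL_\sigma$ act on $C^\gamma(I)$ and depend analytically on $\sigma$ near $0$. The H\"older seminorm satisfies
$$
[\cL_0^ku]_\gamma\le\lambda^{-\gamma k}\|\cL_0^k1\|_\infty[u]_\gamma+C_k\|u\|_\infty .
$$
Let $\Theta=\lim\|\cL_0^k1\|_\infty^{1/k}$. The spectral radius of $\cL_0$ is at least $\Theta$. By Hennion's theorem \cite{He}, the essential spectral radius is at most $\lambda^{-\gamma}\Theta$. Since $\cL_0$ contracts $L^1$ and preserves $\int\chi u\,dx$, we get $\Theta=1$, and the peripheral eigenvalues are semisimple. Their eigenfunctions are supported in $I'$, so they are eigenfunctions of the transfer operator of $f$. By (5), the eigenvalue $1$ is simple and is the only peripheral one. The leading eigenvalue of $\cL_\sigma$ has derivative $\int\varphi\,d\bar\mu=0$ at $\sigma=0$. Therefore $\|\cL_\sigma^k1\|_\infty\le Ce^{C\sigma^2k}$.

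Given a chain, choose a point $\bar x_q$ of a fixed $1/n$-net of $I$ next to $x_q$, and pull it back along the word. The resulting points satisfy $|\bar x_i-x_i|\le C/n$. Hence
$$
(w^{1-\varepsilon_N}e^{\sigma\varphi})(x_i)\le(\chi we^{\sigma\varphi})(\bar x_i)+o(1)
$$
uniformly. The sum in the statement is thus at most $Cn\|(\cL_\sigma+\mathcal E)^q1\|_\infty$, where $\mathcal E$ is a positive operator of norm $o(1)$ on bounded functions. Expanding the power gives the bound $Cn\,e^{C\sigma^2q}(1+o(1))^q$, and $q=O(n)$.
\end{proof}

The next lemma measures the cost of a return in the middle of a chain.

\begin{lemma}\label{le.pin}
Let $0\le i<j<q\le2T$, $d\ge\delta e^{\sqrt n}$ and $W^*\le1$. If we keep only the chains with $|x_i-x_j|\le d$ and $W(j,q)\le W^*$, then
$$
\sum_\omega\sup W(0,q)^{1-\varepsilon_N}\le N^{o(1)}\max(d^\beta,W^*).
$$
\end{lemma}

\begin{proof}
Let $B$ be a large constant and write $W_l=W(j,j+l)$. Let $k$ be the least $l<q-j$ such that $|x_{j+l}|\le n^Bd/W_l$, and put $k=q-j$ if there is none.

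We claim that $E_l=W_l|x_{i+l}-x_{j+l}|\le n^2d$ for $l\le k$. Suppose this holds for some $l<k$. Then $x_{i+l}/x_{j+l}=1+O(n^{2-B})$. So the two points have the same sign and, for $B$ large, $f'$ varies between them by a factor $1+O(n^{-2})$. It follows that $E_{l+1}\le(1+Cn^{-2})E_l+d$. As $l\le2T$, the claim follows by induction.

Thus the symbols in positions $j,\dots,j+k-1$ repeat those in positions $i,\dots,i+k-1$. They are therefore determined by $k$ and the first $j$ symbols. If $k=q-j$, then $W_k\le W^*$. Otherwise
$$
W_{k+1}\le CW_k\,(n^Bd/W_k)^\beta\le Cn^Bd^\beta ,
$$
and there are two choices for the symbol in position $j+k$. Now sum over $k$, and apply Lemma~\ref{le.sum} with $\sigma=0$ to the symbols before and after this block. The exponent $\varepsilon_N$ costs only a factor $N^{o(1)}$, because $d\ge\delta$.
\end{proof}

For most steps, a close return requires a large expansion.

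\begin{lemma}\label{le.dio}
There is $c>0$ such that, outside a set of steps $h$ of measure at most $N^{-c}$, the following holds. If a chain has $1\le q\le2T$ and $D(0,q)\le u$, with $\delta e^{\sqrt n}\le u\le N^{-\eta/2}$, then $W(0,q)\le2u^{\beta'}$.
\end{lemma}

\begin{proof}
It suffices to fix $q$ and a dyadic $u$, and to exclude $W(0,q)\ge u^{\beta'}$. Consider the chains with $|p_0-p_q|\le u$ and $W(0,q)\ge u^{\beta'}$. By Lemma~\ref{le.sum}, they have at most $N^{o(1)}u^{-\beta'}$ different words.

Take two of them with the same word. By \eqref{eq.same} and the closing condition, $|p_i-p_i'|\le Cu$ for all $i$. Since $f'$ is comparable to $|x|^{-\beta}$, this gives
$$
\big||x_i|^{1-\beta}-|x_i'|^{1-\beta}\big|\le Cu\qquad(i<q).
$$
Moreover $|x_i|^\beta$ and $|x'_i|^\beta$ are at least $u^{\beta'}/C$. By \eqref{eq.same}, the total times $t_q-t_0$ of the two chains differ by at most $n^Cu^{1-\beta'(1-\beta)/\beta}$.

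For $S\ge\tau_0$ and small $v$ we have
\begin{equation}\label{eq.steps}
\operatorname{Leb}\{h\in H:\dist(S,h\Z)\le v\}\le Cv,
\end{equation}
because this set consists of $O(S)$ intervals of length $O(v/S)$. The excluded steps therefore have measure at most
$$
N^{o(1)}u^{-\beta'}u^{1-\beta'(1-\beta)/\beta}=N^{o(1)}u^{1-\beta'/\beta}.\qedhere
$$
\end{proof}

\section{Statistical stability for the Poincar\'e map}

Write $G=G_0+G_1$, where $G_0$ contains the levels $l<\sqrt n$ of \eqref{eq.chart}, and put $\phi_0=\mathrm{id}+G_0$. Let $\cG_N$ be the event
$$
\|DG\|_\infty\le1/4,\qquad \|G_0\|_{C^{1+\alpha}}\le n,\qquad \|DG_1\|_\infty\le1/n .
$$
Almost every chart belongs to $\cG_N$ for all large $N$. We compute probabilities with $h$ uniform in $H$ and with the unconditioned Gaussian law, and we intersect every event with $\cG_N$. On $\cG_N$, the error $z_{t+1}-X^h(z_t)$ of a rounded step lies in $\cQ(X^h(z_t))$, where
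\begin{equation}\label{eq.cell}
\cQ(z)=(1+C/n)\,\delta\,D\phi_0(z)^{-1}\big[-\tfrac12,\tfrac12\big]^3 .
\end{equation}

\subsection{Independence of the rounding errors}
Given points $v_0,\dots,v_m$ and $k\in\Z^{m+1}$, let $V(k)$ be the standard deviation of one component of $\sum_tk_tG_1(v_t)$. We call the tuple \emph{free} if $V(k)>n^2\delta$ for all $k\ne0$. In that case $V^2$ is a positive definite form, and so the free tuples form an open set.

\begin{lemma}\label{le.rice}
Let $m<n^2$ and let $O$ be a Borel set of free tuples. Given $G_0$, the expected number of tuples of grid points in $O$, counted on $\cG_N$, is at most
$$
2\int_O\prod_{t=0}^m(1+C/n)\,N^3\det D\phi_0(v_t)\,dv_t .
$$
\end{lemma}

\begin{proof}
For a free tuple, the vector $(N\phi(v_t))_t$ modulo $\Z^{3(m+1)}$ has density at most
$$
\Big(\sum_{k\in\Z^{m+1}}e^{-2\pi^2N^2V(k)^2}\Big)^3,
$$
by its Fourier series. Integer vectors are $n^2$-separated in the norm $NV$. Comparing volumes, at most $(2j+1)^{m+1}$ of them have norm at most $jn^2$. The sum is therefore $1+o(1)$.

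If $O$ is open, the number of grid tuples in $O$ is at most
$$
\liminf_{\zeta\to0}\int_O\prod_t(2\zeta)^{-3}\,\mathbf 1\big\{N\phi(v_t)\in\Z^3+[-\zeta,\zeta]^3\big\}\,N^3\det D\phi(v_t)\,dv_t .
$$
On $\cG_N$ we have $\det D\phi\le(1+C/n)\det D\phi_0$, and Fatou's lemma gives the result. Outer regularity extends it to Borel sets.
\end{proof}

We now identify the obstructions to freeness. The constant $C_1$ below is fixed in the proof of Lemma~\ref{le.free}.

\begin{definition}\label{de.res}
A \emph{tight pair} is a pair of crossings $i<j$ with $D(i,j)\le N^{-1+\eta}$. A \emph{double pair} consists of two pairs $i<j$ and $i'<j'$, with $j<j'$, such that
$$
D(i,j),\ D(i',j')\le n^{C_1}\delta\rho^{-\alpha}\qquad\text{and}\qquad D(j,j')\le n^{C_1}\rho
$$
for some $\rho\in[N^{-1/(1+\alpha)},N^{-\eta}]$. Both kinds of configuration are called \emph{resonances}.
\end{definition}

\begin{lemma}\label{le.free}
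Suppose that the crossings $0,\dots,q-1$ of a computed orbit contain no resonance. Then the last point of lap $0$ and the rounded points of laps $1,\dots,q-1$ form a free tuple.
\end{lemma}

\begin{proof}
Consider a group of these points with diameter $s\le3N^{-\eta}$. If the group lies within $Cs$ of $\Sigma$, assign to each point the crossing next to it. Otherwise assign to each point the crossing that ends its lap. In both cases different points receive different crossings in $[0,q-1]$. By the bounds on $(\pi,\theta)$, two points of the group at distance $d$ give crossings with
\begin{equation}\label{eq.assign}
D\le n^C(d+\delta).
\end{equation}

Suppose that $V(k)\le n^2\delta$ for some $k\neq0$, and let $S$ consist of the points $v_t$ with $k_t\ne0$. For $v\in S$, let $d(v)$ and $s(v)$ be the distances to the nearest and the second nearest other points of $S$, infinite if these do not exist. Put $s^*=\min(s(v),N^{-\eta})$. As there is no tight pair, $s^*\ge\delta$.

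Choose $l$ with $s^*/20\le2^{-l}\le s^*/10$, so that $\sqrt n\le l\le Cn$, and choose $\kappa\in\Z^3$ nearest to $2^lv$. The bump $\chi_0(2^l\cdot-\kappa)$ equals $1$ at $v$. Its support contains at most one other point $v'$ of $S$. The Gaussian variables attached to this bump alone give
$$
V(k)\ge l^{-2}2^{-(1+\alpha)l}\Big|\sum_tk_t\,(\chi_0L)(2^lv_t-\kappa)\Big|
$$
for every affine function $L$ whose vector of coefficients has norm at most $1$. If $v'$ is absent, take $L=1$. Otherwise take $L$ vanishing at the point corresponding to $v'$, with gradient of size $1/5$ pointing towards the one corresponding to $v$. Since $v$ has a nonzero integer coefficient, we obtain
\begin{equation}\label{eq.ds}
\min(d(v),s^*)\,(s^*)^\alpha\le Cn^4\delta .
\end{equation}
If $s^*=N^{-\eta}$, then \eqref{eq.ds} and \eqref{eq.assign} produce a tight pair. Hence every $v\in S$ has $s(v)<N^{-\eta}$ and $d(v)\le Cn^4\delta s(v)^{-\alpha}$.

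Take $v$ with $s=s(v)$ minimal, and let $v''$ be its second nearest neighbor. Join each of $v$ and $v''$ to its nearest neighbor. This gives two different pairs in a group of diameter at most $3s$. Both have length at most $\min(s,Cn^4\delta s^{-\alpha})$, which is at most $Cn^4\delta\rho^{-\alpha}$ for $\rho=\max(s,N^{-1/(1+\alpha)})$. If the two pairs share their later point, replace one of them by the pair of earlier points. By \eqref{eq.assign} we have found a double pair, provided $C_1$ is large. This is a contradiction.
\end{proof}

\subsection{Counting segments of computed orbits}
Let $1\le q\le2T$, and let $\cP$ be a property of chains indexed by $0,\dots,q$. Put
$$
S(\cP)=\sum_\omega\sup W(0,q)^{1-\varepsilon_N},
$$
where the supremum is over the chains with word $\omega$ that satisfy $\cP$. Let $E(\cP)$ be the event that some computed orbit has consecutive crossings, renumbered $0,\dots,q$, which satisfy $\cP$ and have no resonance in $[0,q-1]$.

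\begin{proposition}\label{pr.count}
The probability of $E(\cP)$ is at most $N^{3+o(1)}S(\cP)$. Suppose in addition that $\cP$ includes conditions
$$
D(0,r)\le d\qquad\text{and}\qquad D(r',q)\le d,
$$
for given $0<r\le q$, $0\le r'<q$ and $d\ge\delta e^{\sqrt n}$. Then the probability is at most $N^{o(1)}(Nd)^3S(\cP)$.
\end{proposition}

\begin{proof}
\emph{Step 1: independent errors.}
Fix $G_0$ and $h$. The tuple $v_0,\dots,v_m$ of Lemma~\ref{le.free} is free, and $m\le CT\log n$. Each $v_{t+1}$ lies in $z+\cQ(z)$, where $z$ is the first iterate of $v_t$ under $X^h$ that lies outside $Z_N$. By Lemma~\ref{le.rice} and \eqref{eq.cell}, the expected number of such tuples is at most $N^{3+o(1)}$ times their measure in the following model. The point $v_0$ is distributed according to volume, and each later rounding error is uniform in $\cQ(z)$, given the past. We now drop the condition of freeness.

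The point $v_0$ lies in a flow box in front of $\Sigma$. We use the coordinates $x_0,y_0$ and $\theta_0=\theta(v_0)$, whose Jacobian is bounded. In general we write $\theta_i$ for the time from the last point of lap $i$ to crossing $i$. No error in lap $q$ has been modeled. We treat these errors as zero, which changes the data of crossing $q$ by at most $\delta n^{C_0}$.

\emph{Step 2: types.}
The law of each error depends on the position. We divide the tuples into types on which this dependence is negligible. A type records, first, the word and the values of $h,y_0,\theta_0,x_q$ to precision $e^{-2\sqrt n}$. By \eqref{eq.same}, this fixes all the $p_i$ to within $Ce^{-2\sqrt n}$.

Call lap $i$ \emph{slow} if $|x_{i-1}|\le2/n$ for some chain with the recorded word and value of $x_q$. Call it \emph{very slow} if the same holds with $e^{-\sqrt n}$ in place of $2/n$. For a very slow lap, the type also records $\theta_i$ to precision $n^{-B}$, where $B$ is a large constant. The duration of any other lap is known to within $Ce^{-\sqrt n}$, by \eqref{eq.same}. Hence all the $\theta_i$ are known modulo $h$ to within $2n^{-B}$.

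For a slow lap the type records, in addition, which points are rounded and on which side of the initial crossing they lie. There are at most $(\log n)^C$ possibilities. It also records the side of a point next to crossing $q-1$. At a crossing $0<i<q-1$ that does not begin a slow lap, the type may leave it undecided whether a nearby point comes before or after the crossing. We then count that point in lap $i$ in both cases. This convention moves $(p_i,t_i)$ by $O(\delta)$ at a place where $|x_i|>2/n$. It changes $D$ by $O(\delta)$ and $W(0,q)$ by a bounded factor, which is harmless below.

Within a type, corresponding rounded points now belong to the same lap and are at distance at most $n^{C-B}$. A slow lap has $w(x_{i-1})\le Cn^{-\beta}$, and a very slow one has $w(x_{i-1})\le Ce^{-\beta\sqrt n}$. So the number of choices recorded for such a lap is at most $w(x_{i-1})^{-\varepsilon_N}$. Writing $W_{\mathfrak t}$ for the supremum of $W(0,q)$ over the chains of type $\mathfrak t$ that satisfy $\cP$, we conclude that
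\begin{equation}\label{eq.types}
\sum_{\mathfrak t}W_{\mathfrak t}\le N^{o(1)}S(\cP).
\end{equation}

\emph{Step 3: reduction to the interval.}
Fix a type and a reference tuple in it. Let $\xi$ be the first coordinate of $\pi$, which is constant along the flow within a lap. Then $x_i-f(x_{i-1})$ is the sum of the increments $\xi(z+e)-\xi(z)$ caused by the rounding errors $e$ of lap $i$.

Let $\bar z$ be the reference point corresponding to $z$. Put $L=d\xi(\bar z)$, and choose a vector $\mathbf u$ with $L\mathbf u=1$ and $|\mathbf u|\le n^C$. The increment equals $L\Phi(e)$, where
$$
\Phi(e)=e+\big(\xi(z+e)-\xi(z)-Le\big)\mathbf u .
$$
For $B$ large, $\|D\Phi-\mathrm{Id}\|\le1/n$ on $\cQ(z)$, and $\cQ(z)\subset(1+C/n)\cQ(\bar z)$. Thus the conditional law of the increment is at most $1+C/n$ times the image under $L$ of the uniform law on $(1+C/n)\cQ(\bar z)$. This last law depends only on the type.

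There are $O(n\log n)$ roundings. Up to a factor $N^{o(1)}$, the law of $(x_i)$, restricted to the type, is therefore dominated by that of
$$
x_i=f(x_{i-1})+b_i,\qquad b_q=0,
$$
with independent $b_i$ whose laws depend only on the type. In particular, these laws do not depend on the exact values of $x_0,y_0,\theta_0$ and $h$.

\emph{Step 4: integration.}
Fix the $b_i$. On the interval where the word is the prescribed one, the map $x_0\mapsto x_q$ is monotone and $dx_0=W(0,q)\,dx_q$. Hence the admissible $x_0$ have measure at most $CW_{\mathfrak t}$. With \eqref{eq.types}, this proves the first assertion.

For the second, we integrate over $h$, $y_0$ and $x_0$, and each integration gives a factor $Cd$.
\begin{itemize}
\item Given all the $x_i$ and $y_0$, the time $t_r-t_0$ is determined to within $\delta n^C\le d$, independently of $h$. By \eqref{eq.steps}, the condition $D(0,r)\le d$ confines $h$ to a set of measure $Cd$.
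\item Given the $x_i$, the coordinate $y_r$ is a $\lambda^{-1}$-contraction of $y_0$, up to an error $\delta n^C$. So $D(0,r)\le d$ confines $y_0$ to an interval of length $Cd$.
\item The point $x_{r'}$ is a $\lambda^{-1}$-contraction of $x_q$. So $D(r',q)\le d$ confines $x_q$ to an interval of length $Cd$, and $x_0$ to a set of measure $CdW_{\mathfrak t}$.
\end{itemize}
Summing over the types with \eqref{eq.types} completes the proof.
\end{proof}

\subsection{All computed orbits}

\begin{proposition}\label{pr.all}
Let $\varphi$ be a test function. For every small $\epsilon>0$ there are $A,c>0$ such that, outside an event of probability $N^{-c}$, any $\ell\ge An$ consecutive crossings of any computed orbit satisfy
$$
\Big|\sum\varphi(x_i)\Big|\le C\epsilon\,\ell .
$$
\end{proposition}

\begin{proof}
The \emph{deviation} of an interval of crossings is the larger of the absolute values of the sums, over that interval, of $\varphi$ and of the logarithmic test function. We choose $A$ large in terms of $\epsilon$, and then $\eta<\epsilon/2$ small in terms of $\epsilon$ and $A$. We discard the steps excluded by Lemma~\ref{le.dio}. Each of the claims (a)--(d) below then holds for all computed orbits, outside an event whose probability is a negative power of $N$. Unions over indices and dyadic scales cost only factors $N^{o(1)}$.

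\smallskip
\emph{(a) An interval of at most $2T$ crossings with no tight pair contains no double pair.}

Otherwise choose a double pair in it with $j'$ minimal. Renumber so that $\min(i,i')=0$, and put $q=j'$. There is no resonance in $[0,q-1]$. One of the two pairs starts at $0$, and one ends at $q$. We may fix $\rho$ up to a factor $2$, and take $d=Cn^{C_1}\delta\rho^{-\alpha}$. Then $d\le Cn^{C_1}\rho$, and Lemma~\ref{le.dio} gives $W(j,q)\le n^C\rho^{\beta'}$. By Proposition~\ref{pr.count} and Lemma~\ref{le.pin}, the probability is at most
$$
N^{o(1)}(Nd)^3\rho^{\beta'}=N^{o(1)}\rho^{\beta'-3\alpha}\le N^{-\eta(\beta'-3\alpha)+o(1)} .
$$
From now on, such intervals contain no resonance, and Proposition~\ref{pr.count} applies to them.

\smallskip
\emph{(b) An interval of at most $T$ crossings with no tight pair has deviation at most $\epsilon T$.}

Apply Lemma~\ref{le.sum} with $\sigma=\pm\epsilon/C$. The property of having a larger deviation satisfies $S(\cP)\le N^{o(1)}e^{-\epsilon^2T/C}$. The probability is at most $N^{3-\epsilon^2A/C+o(1)}$, and we choose $A$ to make this exponent negative.

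\smallskip
Call a tight pair $(a,b)$ \emph{minimal} if $[a,b]$ contains no other tight pair. Every tight pair encloses a minimal one. Minimal pairs are not nested, so their left ends and their right ends occur in the same order.

\smallskip
\emph{(c) If $(a,b)$ is minimal and $b-a\le2T$, then every subinterval of $[a,b)$ has deviation at most $\epsilon n$. Moreover $b-a\ge c_0n$, where $c_0>0$ depends only on $X$ and $\beta'$.}

Apply Lemma~\ref{le.sum} with $\sigma=\pm\epsilon/(CA)$ on the subinterval, and with $\sigma=0$ before and after it. A larger deviation has $S(\cP)\le N^{-\epsilon^2/(CA)+o(1)}$. Now use the second part of Proposition~\ref{pr.count}, with $r=q=b-a$, $r'=0$ and $d=N^{-1+\eta}$. The probability is at most $N^{3\eta-\epsilon^2/(CA)+o(1)}$, and we choose $\eta$ to make this exponent negative.

Lemma~\ref{le.dio} and the bound on the logarithmic deviation then give
$$
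\beta'n/2-1\le\log\frac1{W(a,b)}\le C(b-a)+C\epsilon n .
$$
This yields the lower bound on $b-a$ when $\epsilon$ is small.

\smallskip
\emph{(d) Let $(a,b)$ be minimal with $b-a\le T$, and let $(a',b')$ be the next minimal pair. Then either $b'-b\le c_0n/2$ or $b'-b>T$.}

Suppose $c_0n/2<b'-b\le T$. By (c), applied to the single crossing $a$, we have $|x_a|\ge N^{-\epsilon}/C$. The derivatives of $P$ and $\tau$ are $O(1/|x|)$, and so
$$
D(a+1,b+1)\le d:=N^{-1+2\epsilon}.
$$
The interval $[a+1,b'-1]$ contains no tight pair. The segment $[a+1,b']$ thus begins with the return $(a+1,b+1)$ and ends with the return $(a',b')$. It also has $W(b+1,b')\le\lambda^{1-c_0n/2}$. By Proposition~\ref{pr.count} and Lemma~\ref{le.pin}, the probability is at most
$$
N^{6\epsilon+o(1)}\max\big(N^{-\beta(1-2\epsilon)},\,N^{-(c_0\log\lambda)/2}\big).
$$
For small $\epsilon$ this is a negative power of $N$.

\smallskip
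It remains to combine these claims. Take $\ell\ge T$ consecutive crossings, numbered from $0$. We cut $[0,\ell)$ into blocks from right to left. Suppose that $[0,t)$ remains, and let $J=[\max(0,t-T),t)$.

If $J$ contains no tight pair, remove the block $J$. Its deviation is at most $\epsilon T$ by (b). There are at most $\ell/T+1$ blocks of this kind.

Otherwise, let $(a,b)$ be the last minimal pair in $J$. The next minimal pair $(a',b')$ of the orbit, if there is one, has $a'>a$ and $b'\ge t$. By (d), there are two cases.
\begin{itemize}
\item Suppose $b'-b\le c_0n/2$. Then $b'-a'\le2T$, and we remove $[a',t)\subset[a',b')$. By (c), this block has length at least $c_0n/2$ and deviation at most $\epsilon n$. There are at most $2\ell/(c_0n)$ such blocks.
\item Suppose that no minimal pair ends in $(b,b+T]$. Then we remove $[a,t)$. Its part $[b,t)$ contains no tight pair, so (b) and (c) bound its deviation by $2\epsilon T$. The indices $b$ of different blocks of this kind are more than $T$ apart, so there are at most $\ell/T+1$ of them.
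\end{itemize}
The deviations of all the blocks add up to at most $(6+2/c_0)\epsilon\ell$.
\end{proof}

\section{Statistical stability for the flow}

\begin{proof}[Proof of Theorem~\ref{main}]
We first construct $\mathcal N$. Apply Proposition~\ref{pr.all} to $\log|x|$, to a countable dense family of Lipschitz functions, and to a sequence $\epsilon\to0$. For each of these choices, the probability that $N$ is exceptional is at most $N^{-c}$. By the Borel--Cantelli lemma, almost surely only finitely many powers of $2$ are exceptional. The expected proportion of exceptional $N$ in $[2^m,2^{m+1})$ is summable in $m$, so almost surely the exceptional $N$ have density zero. A diagonal argument gives a set $\mathcal N$ of density one, containing the powers of $2$, in which each choice has only finitely many exceptions. Countably many intervals $H$ cover all the steps.

We also discard the countable set of steps $h$ for which the flow-ergodic measure $\mu$ is not ergodic for $X^h$; see \cite{PS}.

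Suppose that the property in Definition~\ref{de.stable} fails. Then there are segments of computed orbits, for a sequence $N\to\infty$ in $\mathcal N$, whose lengths $k_N$ satisfy $k_N/n\to\infty$ and whose empirical measures converge to some $\nu\ne\mu$.

Apply Proposition~\ref{pr.all} to the logarithm with one fixed $\epsilon$. It shows that any $T$ consecutive laps last at most $CT$ units of time. Hence each segment consists of $\ell_N$ complete laps, with $\ell_N/n\to\infty$, and of two end pieces of negligible relative duration. By Proposition~\ref{pr.all} again, the empirical measures of the $x_i$ converge to $\bar\mu$, and the averages of $\log|x_i|$ converge to $\int\log|x|\,d\bar\mu$. Consequently $|\log|x||$, and with it $\tau$, is uniformly integrable for these empirical measures.

Let $\tilde\nu$ be a limit of the empirical measures of the $p_i$. It projects to $\bar\mu$, so $\tilde\nu(\Gamma)=0$. As $P$ is continuous outside $\Gamma$, \eqref{eq.chain} shows that $\tilde\nu$ is $P$-invariant. For continuous $\Phi$ on $\Sigma$ and every $m$,
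$$
\int\inf_y\Phi(P^m(x,y))\,d\bar\mu(x)\le\int\Phi\,d\tilde\nu\le\int\sup_y\Phi(P^m(x,y))\,d\bar\mu(x).
$$
The same inequalities hold for $\tilde\mu$, and the difference between the two bounds tends to zero because $P$ contracts vertical segments. Thus $\tilde\nu=\tilde\mu$.

In a lap that starts outside a fixed neighborhood of $\Gamma$, the computed trajectory is uniformly close to the true trajectory of its initial crossing. By uniform integrability, the remaining laps occupy an arbitrarily small fraction of the time when the neighborhood is small. The averages of a continuous function $\Psi$ over continuous time, along the computed trajectories, therefore converge to
$$
\frac1{\int\tau\,d\tilde\mu}\int\!\!\int_0^{\tau(p)}\Psi(X^t(p))\,dt\,d\tilde\mu(p)=\int\Psi\,d\mu .
$$
This means that $\frac1h\int_0^hX^t_*\nu\,dt=\mu$. The measure $\nu$ is invariant under $X^h$, since the errors tend to zero, and so is each $X^t_*\nu$. An ergodic measure is an extreme point of the set of invariant probabilities. Hence $X^t_*\nu=\mu$ for almost every $t$, which gives $\nu=\mu$. This contradiction proves the theorem.
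\end{proof}

\end{document}
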